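\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf[Proof]}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\BB}{\mathcal B}
\newcommand{\bb}{{\overline\beta}}
\newcommand{\vb}{{\overline\varphi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\title{Regular irreducible characters of a hyperspecial\\
compact group in every residue characteristic}
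\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group scheme over the integer ring $O$ of a non-archimedean local field of any residue characteristic $p$. The irreducible representations of $G(O/\p^r)$ attached to a smoothly regular coadjoint orbit are parametrized by characters of the centralizer, assuming only that the centralizer is commutative modulo $\p$. No hypothesis on Schur multipliers is needed, and $p=2$ is allowed. The commutativity cannot be dropped. The parametrization, with its degree formula, holds for all regular orbits over $O$ and its unramified extensions if and only if $p$ is not a torsion prime of the dual root datum. We also prove Takase's conjecture on the triviality of his Schur multiplier.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with integer ring $O$, maximal ideal $\p=\varpi O$, and residue field $\F$ of order $q$ and characteristic $p$. We allow $p=2$. Write $k$ for an algebraic closure of $\F$, and $O_r=O/\p^r$. Choose a character $\tau$ of $F$ which is trivial on $O$ but not on $\p^{-1}$, and let $\widehat\tau$ be the character of $\F$ induced by $x\mapsto\tau(\varpi^{-1}x)$.

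For a reductive $O$-group scheme $G$ (with connected fibers), $G(O)$ is a hyperspecial compact subgroup of $G(F)$. Its irreducible representations are those of the finite groups $G(O_r)$. For $r=1$ one has the theory of Green \cite{Gr} and Deligne--Lusztig \cite{DL}. For $r>1$ Clifford theory attaches to each irreducible representation an orbit in the dual of the Lie algebra, and one asks for the representations attached to the orbit of a regular element $\beta$. The difficult case is that of odd $r$.

Early constructions are due to Shintani \cite{Shi}, G\'erardin \cite{Ge} and Hill \cite{Hi}. Takase \cite[Theorem 2.4.1]{Ta1} gave a parametrization by characters of the centralizer $G_\beta(O_r)$. He assumed that $p$ is odd, that a trace form is non-degenerate on the Lie algebra, that $G_\beta$ is smooth and commutative, and that certain Schur multipliers vanish. He conjectured \cite[2.8]{Ta1} that they vanish for every reductive group when $\beta$ is smoothly regular and $p$ is large. Stasinski--Stevens \cite{SS} settled $GL_m$ for all $p$. For odd $p$, Krakovski--Onn--Singla \cite{KOS} treated groups of type $A$, and Shechter \cite{She} treated symplectic and special orthogonal groups. Again for odd $p$, Takase \cite{Ta2} proved the vanishing when $\beta$ reduces to a cyclic matrix in the chosen embedding $G\subset GL_m$, by restriction from $GL_m$. The work of Hassain--Singla \cite{HS} on $SL_2$ shows that new phenomena occur for $p=2$.

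This paper treats all reductive groups and all $p$ together. Theorem \ref{th:main} gives the parametrization whenever the centralizer of $\beta$ modulo $\p$ is smooth, commutative and of dimension equal to the rank. Theorem \ref{th:converse} shows that commutativity is necessary. Theorem \ref{th:torsion} determines the pairs $(G,p)$ for which every regular element satisfies these conditions. They include unitary and odd orthogonal groups at $p=2$, all exceptional groups at good primes, and $G_2$ at $p=3$. For all other pairs the conclusion is false for some regular $\beta$ over some unramified extension. We do not describe the representations attached to those $\beta$. Takase's conjecture is proved in subsection \ref{ss:schur}.

Section \ref{sec:heis} extends a Heisenberg representation to its stabilizer. The reduction to a Sylow $p$-subgroup and the use of a parabolic subgroup follow the treatment of $GL_m$ in \cite{SS}. We replace matrices by functions on $G$, find the parabolic subgroup by a theorem of Kempf, and let the lift of $\beta$ vary with the representation. Section \ref{sec:reg} studies regular elements. It draws on ideas of Kostant \cite{Ko1}, Springer \cite{Sp} and Steinberg \cite{St}, and on the Peterson variety (see \cite{Ko2}). Related smoothness results for the adjoint action are in \cite{Ri,Co}. We avoid the Jordan decomposition in the dual Lie algebra, which is delicate for small $p$ \cite{ST}. Section \ref{sec:ex} contains examples.

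\section{Main results}

\subsection{}\label{ss:setting}
Let $G$ be a smooth affine $O$-group scheme with Lie algebra $\g$, and let $I$ be the augmentation ideal of $O[G]$. Then $\g^*(O)=I/I^2$, and we write $d\varphi$ for the class of $\varphi\in I$. The coadjoint action is written $(g,\beta)\mapsto g\beta$, and $G_\beta$ is the scheme-theoretic centralizer. A bar denotes reduction modulo $\p$.

For $x\in\g^*(k)$ put $\omega_x(X,Y)=x([X,Y])$. The radical $\g_x$ of this alternating form is the Lie algebra of $G_x$. For $\beta\in\g^*(O)$ and $i\geq1$ we have
\begin{equation}\label{eq:kernel}
 \ker\bigl(G_\beta(O_{i+1})\to G_\beta(O_i)\bigr)\simeq\g_\bb(\F).
\end{equation}

If $G$ is reductive, let $n$ be its absolute rank and write $\dim G=n+2N$. Then $\dim\g_x\geq\dim G_x\geq n$ (see subsection \ref{ss:borel}). We call $x$ {\it regular} if $\dim G_x=n$, and {\it smoothly regular} if $\dim\g_x=n$. Let $\Lambda$ be the character group of a maximal torus of $G\otimes k$, and let $\Phi\subset\Lambda$ be the root system. Consider the condition
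\begin{itemize}
\item[(T)] $\Lambda/\Z\Phi$ has no $p$-torsion, and no irreducible component of $\Phi$ excludes $p$ according to the following table.
\end{itemize}
\begin{center}
\begin{tabular}{c|c|c|c|c}
type&$A_m,B_m$&$C_m\,(m\geq3),\ D_m\,(m\geq4),\ G_2$&$F_4,E_6,E_7$&$E_8$\\ \hline
excluded $p$&none&$2$&$2,3$&$2,3,5$
\end{tabular}
\end{center}
In the terminology of \cite{St}, (T) says that $p$ is not a torsion prime of the dual root datum.

\subsection{}
Fix $r\geq2$ and put $l=\lceil r/2\rceil$, $l'=\lfloor r/2\rfloor$. Let $K_i$ be the kernel of $G(O_r)\to G(O_i)$. For $\varphi\in I$ and $h\in G(O_r)$ put
$$
 e_\varphi(h)=\tau\bigl(\varpi^{-r}\varphi(h)\bigr).
$$
Evaluation identifies $K_l$ with $\mathrm{Hom}_O(I/I^2,\p^l/\p^r)$. So the restriction $\psi_\beta$ of $e_\varphi$ to $K_l$ is a character depending only on $\beta=d\varphi$, and $\beta\mapsto\psi_\beta$ identifies $\g^*(O_{l'})$ equivariantly with the character group of $K_l$.

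The stabilizer $G(O_r,\beta)$ of $\psi_\beta$ is the inverse image of $G_\beta(O_{l'})$. Write $\Irr(\,\cdot\mid\psi_\beta)$ for the set of irreducible representations containing $\psi_\beta$. Induction is a bijection from $\Irr(G(O_r,\beta)\mid\psi_\beta)$ onto $\Irr(G(O_r)\mid\psi_\beta)$ by \cite[6.11]{Is}. Our parameter set is
$$
 \Theta_\beta=\bigl\{\theta\in\mathrm{Hom}(G_\beta(O_r),\C^\times)\bigm|
 \theta=\psi_\beta\text{ on }G_\beta(O_r)\cap K_l\bigr\}.
$$

\subsection{}
In this subsection $G$ is reductive. For $\beta\in\g^*(O)$ put
$$
 d_r(\bb)=\bigl(G(\F):G_\bb(\F)\bigr)\cdot q^{N(r-2)}.
$$

\begin{thm}\label{th:main}
Let $p$ and $r\geq2$ be arbitrary. Suppose that $\bb$ is smoothly regular and that $G_\bb(k)$ is commutative. Then $G_\beta(O_r)$ is commutative, and:
\begin{enumerate}
\item there is a bijection $\theta\mapsto\sigma_{\beta,\theta}$ of $\Theta_\beta$ onto $\Irr(G(O_r,\beta)\mid\psi_\beta)$ such that $G_\beta(O_r)\cap K_{l'}$ acts in $\sigma_{\beta,\theta}$ through $\theta$;
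\item $\Irr(G(O_r)\mid\psi_\beta)$ has $|G_\bb(\F)|\,q^{n(l-1)}$ members, all of degree $d_r(\bb)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:converse}
Suppose that $\bb$ is smoothly regular and that $G_\bb(\F)$ is not commutative. Then for every $r\geq2$ some member of $\Irr(G(O_r)\mid\psi_\beta)$ has degree greater than $d_r(\bb)$.
\end{thm}

\begin{thm}\label{th:torsion}
If {\rm (T)} holds, then every regular $x\in\g^*(k)$ is smoothly regular and $G_x(k)$ is commutative. If {\rm (T)} fails, then there is a smoothly regular $x\in\g^*(k)$ for which $G_x(k)$ is not commutative.
\end{thm}

The first two theorems are proved in subsections \ref{ss:even}--\ref{ss:converse}, and the third in subsections \ref{ss:T} and \ref{ss:notT}. An element $x$ and two elements of $G_x(k)$ are rational over some finite extension of $\F$, so we obtain

\begin{cor}
Fix $r\geq2$. The conclusion of Theorem \ref{th:main} holds for every finite unramified extension $O'/O$ and every $\beta\in\g^*(O')$ with regular reduction if and only if {\rm (T)} holds.
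\end{cor}

\begin{rem}\label{rem:compare}\rm
The following comparison is not used in the proofs. A non-degenerate trace form, as assumed in \cite{Ta1}, makes $\g\otimes k$ a direct summand of $\mathfrak{gl}_m$ as a $G$-module. By \cite{He} it follows that $p$ is pretty good for $G$, which implies (T). In that case a commutative centralizer forces regularity, by \cite{Ku} transported to $\g$ through the Jordan decomposition and a Springer isomorphism. Thus, for reductive $G$, Theorem \ref{th:main} contains \cite[Theorem 2.4.1]{Ta1} with the hypothesis on Schur multipliers deleted. As in \cite{Ta1}, the bijection for odd $r$ depends on choices.
\end{rem}

\subsection{}\label{ss:even}
The proof uses the centralizers of all lifts of $\bb$, through the condition
\begin{itemize}
\item[(R)] for every $\beta'\in\g^*(O)$ with $\beta'\equiv\beta\pmod\p$, the group scheme $G_{\beta'}\otimes O_r$ is smooth and commutative over $O_r$.
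\end{itemize}
By Propositions \ref{prop:inborel} and \ref{prop:smooth}, the hypotheses of Theorem \ref{th:main} imply (R). We shall prove the following statement, which also covers non-reductive groups.

\begin{prop}\label{prop:general}
Let $G$ be a smooth affine $O$-group scheme and assume {\rm (R)}. Suppose that $r$ is even, or that $p$ is odd, or that $G$ and $\beta$ are as in Theorem \ref{th:main}. Then assertion 1 of Theorem \ref{th:main} holds.
\end{prop}

Put $C=G_\beta(O_r)$. By (R) it is commutative and maps onto $G_\beta(O_i)$ for $i\leq r$. Hence $G(O_r,\beta)=C\cdot K_{l'}$ and $|\Theta_\beta|=|G_\beta(O_l)|$.

Let $r$ be even. Each $\theta\in\Theta_\beta$ gives a character $\sigma_{\beta,\theta}(ch)=\theta(c)\psi_\beta(h)$ of $C\cdot K_l$. These characters are the twists of any one of them by the characters of the commutative group $CK_l/K_l$. By Gallagher's theorem \cite[6.17]{Is} they exhaust $\Irr(G(O_r,\beta)\mid\psi_\beta)$.

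\subsection{}\label{ss:odd}
Let $r=2l-1$ be odd, and write $H=K_{l-1}$, $\omega=\omega_\bb$. For $h\in H$ define $X_h\in\g(\F)$ by
$$
 \varphi(h)\equiv\varpi^{l-1}d\varphi(X_h)\pmod{\p^l}\qquad(\varphi\in I).
$$
Then $h\mapsto X_h$ identifies $H/K_l$ with $\g(\F)$, and $K_l$ is central in $H$. In subsection \ref{ss:formulas} we check, without using (R), that
\begin{equation}\label{eq:commutator}
 \psi_\beta(hh'h^{-1}h'^{-1})=\widehat\tau\bigl(\omega(X_h,X_{h'})\bigr)\qquad(h,h'\in H).
\end{equation}

For a subspace $W\subset\g(\F)$ let $H_W$ be its inverse image in $H$. Let $Z$ be the inverse image of $\g_\bb(\F)$, and let $Y_\beta$ be the set of characters of $Z$ extending $\psi_\beta$. By \eqref{eq:commutator} and the usual theory of Heisenberg representations, each $\psi\in Y_\beta$ lies under a unique irreducible representation $\pi_\psi$ of $H$, and these are all the members of $\Irr(H\mid\psi_\beta)$. If $W$ is maximal isotropic, then $\psi$ extends to a character $\xi$ of $H_W$, and $\pi_\psi=\Ind_{H_W}^H\xi$. In particular $\pi_\psi$ has degree $q^N$ if $G$ is reductive and $\bb$ is smoothly regular.

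Now assume (R). By \eqref{eq:kernel} we have $Z=(C\cap H)K_l$. Every $\theta\in\Theta_\beta$ therefore defines $\psi_\theta\in Y_\beta$ by $\psi_\theta(ch)=\theta(c)\psi_\beta(h)$, and every $\psi\in Y_\beta$ arises in this way. Since $C$ is commutative, it fixes $\psi$, and hence it fixes $\pi_\psi$. Section \ref{sec:heis} proves

\begin{prop}\label{prop:extend}
Under the hypotheses of Proposition \ref{prop:general}, every $\pi_\psi$ extends to a representation $\widetilde\pi_\psi$ of $G(O_r,\beta)$.
\end{prop}

For each $\psi$ fix such an extension, and fix $\theta_\psi\in\Theta_\beta$ giving $\psi$. If $\psi_\theta=\psi$, then $\theta\theta_\psi^{-1}$ is a character of $C/(C\cap H)=G(O_r,\beta)/H$, and we put
$$
 \sigma_{\beta,\theta}=\theta\theta_\psi^{-1}\otimes\widetilde\pi_\psi .
$$
By Gallagher's theorem these are exactly the irreducible representations above $\pi_\psi$, each occurring once. This proves Proposition \ref{prop:general}.

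In the situation of Theorem \ref{th:main}, (R) and \eqref{eq:kernel} give $|G_\beta(O_i)|=|G_\bb(\F)|q^{n(i-1)}$ for $i\leq r$. This gives the number $|\Theta_\beta|$. For either parity of $r$, the representation induced from $\sigma_{\beta,\theta}$ has degree
$$
 \bigl(G(\F):G_\bb(\F)\bigr)\,q^{2N(l'-1)}\,q^{N(l-l')}=d_r(\bb).
$$
Theorem \ref{th:main} follows.

\subsection{}\label{ss:converse}
We prove Theorem \ref{th:converse}. By \eqref{eq:kernel},
$$
 \bigl(G(O_r):G(O_r,\beta)\bigr)\geq\bigl(G(\F):G_\bb(\F)\bigr)\,q^{2N(l'-1)},
$$
with equality only if $G_\beta(O_{l'})\to G_\bb(\F)$ is surjective. All members of $\Irr(K_{l'}\mid\psi_\beta)$ have degree $q^{N(l-l')}$.

Suppose that no degree in $\Irr(G(O_r)\mid\psi_\beta)$ exceeds $d_r(\bb)$. Then the map above is surjective, and every $\sigma\in\Irr(G(O_r,\beta)\mid\psi_\beta)$ is irreducible on $K_{l'}$. By Gallagher's theorem $\sigma\otimes\lambda$ again belongs to this set, for every irreducible representation $\lambda$ of $G_\beta(O_{l'})$. So all such $\lambda$ have degree one. Then $G_\beta(O_{l'})$ is commutative, and so is its quotient $G_\bb(\F)$, a contradiction.

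\subsection{}\label{ss:schur}
Let $p$ be odd. We recall the cocycle of \cite[2.3]{Ta1}. Put $\omega=\omega_\bb$ and $V=\g(\F)/\g_\bb(\F)$. Choose a linear section $v\mapsto[v]$ of $\g(\F)\to V$ and a character $\rho$ of $\g_\bb(\F)$. For $g\in G_\bb(\F)$ define $v_g\in V$ by
$$
 \rho\bigl(\Ad(g)^{-1}[v]-[\Ad(g)^{-1}v]\bigr)=\widehat\tau(\omega(v,v_g))\qquad(v\in V),
$$
and put $c_{\beta,\rho}(g,h)=\widehat\tau(2^{-1}\omega(v_g,v_{gh}))$.

\begin{prop}
If $p$ is odd and $G$, $\beta$ are as in Theorem \ref{th:main}, then the class of $c_{\beta,\rho}$ in $H^2(G_\bb(\F),\C^\times)$ is trivial for every $\rho$.
\end{prop}
\begin{proof}
Take $Y\in\g^*(\F)$ which vanishes on $[V]$ and satisfies $\rho=\widehat\tau\circ Y$ on $\g_\bb(\F)$. Let $\F[\epsilon]$ be the ring of dual numbers. By Propositions \ref{prop:inborel} and \ref{prop:smooth}, the centralizer of $\bb+\epsilon Y$ in $G(\F[\epsilon])$ is commutative and maps onto $G_\bb(\F)$. Let $(1+\epsilon A_g)g$ be a lift of $g$ to this centralizer, with $A_g\in\g(\F)$. Then $gY-Y=\omega(A_g,\cdot\,)$, so $v_g$ is the class of $-A_g$. Similarly $v_{gh}$ is the class of $-(A_g+\Ad(g)A_h)$. Hence
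$$
 \omega(v_g,v_{gh})=(gY-Y)(\Ad(g)A_h)=Y(A_g)+Y(A_h)-Y\bigl(A_g+\Ad(g)A_h\bigr).
$$
The lifts commute, so $A_g+\Ad(g)A_h=A_h+\Ad(h)A_g$. Thus $c_{\beta,\rho}$ is symmetric. A symmetric $\C^\times$-valued cocycle on a finite abelian group is a coboundary.
\end{proof}

With Theorem \ref{th:torsion}, this proves the conjecture of \cite[2.8]{Ta1} for every odd $p$ satisfying (T), in particular for all large $p$.

\section{Heisenberg representations over a finite field}\label{sec:heis}

We keep the notation of subsection \ref{ss:odd} and prove Proposition \ref{prop:extend}.

\subsection{}\label{ss:formulas}
Let $\overline I$ be the augmentation ideal of $\F[G]$. For $\phi\in\overline I$ the comultiplication has the form $\phi(gg')=\phi(g)+\phi(g')+\sum_i a_i(g)a'_i(g')$ with $a_i,a_i'\in\overline I$. Define a bilinear form on $\g(\F)$ by $b_\phi(X,Y)=\sum_i da_i(X)\,da'_i(Y)$. By the definition of the Lie bracket,
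\begin{equation}\label{eq:bracket}
 b_\phi(X,Y)-b_\phi(Y,X)=d\phi([X,Y]).
\end{equation}
For $\phi\in\overline I{}^2$ let $\nu_\phi$ be the quadratic form on $\g(\F)$ given by its class in $\overline I{}^2/\overline I{}^3=\mathrm{Sym}^2\g^*(\F)$. Both constructions are compatible with homomorphisms of smooth groups. We write $\phi^g(y)=\phi(gyg^{-1})$.

Elements of $I$ take values in $\p^{l-1}/\p^r$ on $H$, and $2(l-1)=r-1$. Hence, for $\varphi\in I$ and $h,h'\in H$,
\begin{equation}\label{eq:product}
 e_\varphi(hh')=e_\varphi(h)\,e_\varphi(h')\,\widehat\tau\bigl(b_\vb(X_h,X_{h'})\bigr).
\end{equation}
Comparing $hh'$ with $h'h$ and using \eqref{eq:bracket}, we obtain \eqref{eq:commutator}. If $g\in G(O_r)$ fixes $d\varphi$ modulo $\p^r$, then $\varphi^g-\varphi$ lies in the square of the augmentation ideal of $O_r[G]$. In that case
\begin{equation}\label{eq:conj}
 e_\varphi(ghg^{-1})=e_\varphi(h)\,\widehat\tau\bigl(\nu_{\vb^{\,\overline g}-\vb}(X_h)\bigr)\qquad(h\in H).
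\end{equation}

\subsection{}
Assume (R), and let $S$ be the Sylow $p$-subgroup of the commutative group $G_\bb(\F)$. An {\it $S$-polarization} consists of a function $\phi\in\overline I$ with $d\phi=\bb$, an $S$-stable maximal isotropic subspace $W\subset\g(\F)$, and an $S$-invariant function $\eta:W\to\C^\times$, such that
\begin{itemize}
\item[a)] $\eta(X)\eta(Y)=\eta(X+Y)\,\widehat\tau(b_\phi(X,Y))$ for $X,Y\in W$;
\item[b)] $\nu_{\phi^g-\phi}$ vanishes on $W$ for all $g\in S$.
\end{itemize}
This notion involves only the special fiber, so one $S$-polarization serves for all lifts of $\bb$.

\begin{prop}
If an $S$-polarization exists, then every $\pi_\psi$ extends to $G(O_r,\beta)$.
\end{prop}
\begin{proof}
Choose $\varphi\in I$ with $\vb=\phi$ and $d\varphi=\beta$. By \eqref{eq:product} and a), $h\mapsto e_\varphi(h)\eta(X_h)$ is a character of $H_W$ extending $\psi_\beta$. Let $\xi$ be an extension of $\psi$ to $H_W$. These two characters differ by a character of $W$, which has the form $\widehat\tau\circ d\overline\varphi_1$ with $\varphi_1\in I$. Put $\varphi'=\varphi+\varpi^{l-1}\varphi_1$ and $\beta'=d\varphi'$. Then
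$$
 \xi(h)=e_{\varphi'}(h)\,\eta(X_h),\qquad\overline{\varphi'}=\phi,\qquad
 \beta'\equiv\beta\pmod{\p^{l-1}}.
$$

By (R) the group $G_{\beta'}(O_r)$ is commutative and maps onto
$$
 G_{\beta'}(O_{l-1})=G_\beta(O_{l-1})=G(O_r,\beta)/H.
$$
Let $C'$ be its Sylow $p$-subgroup. The reduction of $C'$ lies in $S$, so $C'$ normalizes $H_W$. It fixes $\xi$, by \eqref{eq:conj} for $\varphi'$, by b), and by the invariance of $\eta$. Extend $\xi|_{C'\cap H_W}$ to a character $\theta'$ of $C'$. Then $ch\mapsto\theta'(c)\xi(h)$ is a character of $C'H_W$. Since $C'\cap H\subset Z\subset H_W$, the representation of $C'H$ induced from this character restricts on $H$ to $\Ind_{H_W}^H\xi=\pi_\psi$.

Thus $\pi_\psi$ extends to the inverse image of the Sylow $p$-subgroup of $G(O_r,\beta)/H$. It is invariant and $H$ is a $p$-group, so it also extends to the inverse images of the other Sylow subgroups \cite[8.16]{Is}. Therefore it extends to $G(O_r,\beta)$ \cite[11.31]{Is}.
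\end{proof}

It remains to construct $S$-polarizations.

\subsection{}
Let $p$ be odd. Take $\phi_0\in\overline I$ with $d\phi_0=\bb$, and put $\phi(y)=2^{-1}(\phi_0(y)-\phi_0(y^{-1}))$. Then $d\phi=\bb$, and $\phi$ changes sign under inversion. So does $\phi^g-\phi$. Inversion acts trivially on $\overline I{}^2/\overline I{}^3$, so $\nu_{\phi^g-\phi}=0$ for $g\in S$.

Expanding $\phi(yy^{-1})=0$ gives $b_\phi(X,X)=0$, so $b_\phi=2^{-1}\omega$ by \eqref{eq:bracket}. A $p$-group acting on a non-zero symplectic $\F$-space fixes a non-zero vector. By induction there is an $S$-stable maximal isotropic subspace $W$. We can take $\eta=1$.

\subsection{}
Let $p$ be arbitrary, and let $G$ and $\beta$ be as in Theorem \ref{th:main}. We use the notation of subsection \ref{ss:borel}. Let $Q$ be minimal among the parabolic $\F$-subgroups of $G\otimes\F$ such that $\bb$ vanishes on the Lie algebra $\fu_Q$ of the unipotent radical $U_Q$. Put $M=Q/U_Q$, and let $\beta_M\in\fm^*(\F)$ be induced by $\bb$.

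\begin{lem}
We have $S\subset U_Q(\F)$, and $Q\otimes k$ contains a member of $\BB(\bb)$.
\end{lem}
\begin{proof}
We use Kempf's theorem \cite[Theorem 4.2]{Ke}: let a connected reductive group over a perfect field act on an affine variety; if the orbit of a rational point $v$ is not closed, then there is a rational cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ exists and lies outside the orbit.

For $v=\beta_M$, such a $\lambda$ would define a proper parabolic $\F$-subgroup of $M$ on whose nilradical $\beta_M$ vanishes. This contradicts the minimality of $Q$. So the orbit of $\beta_M$ is closed.

Take a member of $\BB(\beta_M)$, a maximal torus in it, and a cocharacter $\lambda$ of this torus which is positive on its roots. Then $\lim_{t\to0}\lambda(t)\beta_M$ exists and vanishes on all root spaces. It is conjugate to $\beta_M$. Hence $\beta_M$ itself vanishes on all root spaces of some maximal torus $T_M$ of $M\otimes k$. Two opposite Borel subgroups containing $T_M$ therefore have inverse images in $\BB(\bb)$. By Proposition \ref{prop:inborel} both inverse images contain $S$. So $S\subset Q(\F)$, and the image of $S$ in $M$ is a $p$-subgroup of $T_M(k)$, which must be trivial.
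\end{proof}

Choose a function on $M$ vanishing at $1$ with differential $\beta_M$. Pull it back to $Q$ and extend it to $\phi\in\overline I$. The differentials of functions vanishing on $Q$ fill up the annihilator of $\fq$, so we can arrange that $d\phi=\bb$. For $g\in S\subset U_Q(\F)$ the function $\phi^g-\phi$ vanishes on $Q$. Hence $\nu_{\phi^g-\phi}$ vanishes on $\fq$. Also $b_\phi|_{\fq\times\fq}$ factors through $\fm\times\fm$.

Let $W$ be a maximal isotropic subspace of $\fq(\F)$. It contains $\fu_Q(\F)$, which is orthogonal to $\fq(\F)$. By the lemma and Lemma \ref{lem:regular}, $\fq\otimes k$ contains a maximal isotropic subspace of $\g\otimes k$. So $W$ is maximal isotropic in $\g(\F)$. The group $S$ acts trivially on $\fm$, so it stabilizes $W$. By \eqref{eq:bracket}, $\widehat\tau\circ b_\phi$ is a symmetric cocycle on $W/\fu_Q(\F)$. It is therefore the coboundary of a function $\eta$ on $W/\fu_Q(\F)$, and $\eta$ is automatically $S$-invariant. Thus $(\phi,W,\eta)$ is an $S$-polarization, and Proposition \ref{prop:extend} is proved.

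\section{Properties of regular elements}\label{sec:reg}

In this section $G$ is a connected reductive group over $k$, and $\Delta$ is the set of simple roots. We write $\mathbf G$ for the split reductive $\Z$-group scheme with the same root datum, and $\mathbf g^*$ for the dual of its Lie algebra, regarded as an affine space over $\Z$.

\subsection{}\label{ss:borel}
For a Borel subgroup $B$ let $\fb$ and $\fu_B$ be the Lie algebras of $B$ and of its unipotent radical. For $x\in\g^*$ put
$$
 \BB(x)=\{B\mid x(\fu_B)=0\}.
$$
The quotients $\fb/\fu_B$ are canonically identified with one space $\ft$. For $B\in\BB(x)$ the form $x$ induces $s(B,x)\in\ft^*$, which depends only on the $G$-orbit of $(B,x)$.

Let $\mathbf Y$ be the $\Z$-scheme of pairs $(B,x)$ with $x(\fu_B)=0$. It is smooth of relative dimension $\dim G$. The projection $\mathbf Y\to\mathbf g^*$ is proper, and it is surjective in characteristic $0$. So it is surjective, and $\BB(x)$ is never empty.

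The pairs over $k$ with $s(B,x)=s$ form an affine bundle $Y_s$ of rank $N$ over the flag variety. Thus $Y_s$ is irreducible of dimension $2N$. It is $G$-stable, so $\dim G_x\geq\dim(G_x\cap B)\geq n$.

\begin{lem}\label{lem:regular}
Let $x$ be regular and $B\in\BB(x)$.
\begin{enumerate}
\item If $x'$ is regular and $s(B',x')=s(B,x)$ for some $B'\in\BB(x')$, then $x'$ is conjugate to $x$.
\item $\BB(x)$ is finite.
\item If $x$ is smoothly regular, then $\fb$ is maximal isotropic for $\omega_x$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\dim(G_x\cap B)=\dim G_x=n$, so the orbit of $(B,x)$ is the unique dense orbit in $Y_s$, where $s=s(B,x)$. This gives 1. It also shows that the members of $\BB(x)$ with a given value of $s$ form one finite $G_x$-orbit. Since $\BB(x)$ is projective, the morphism $s(\cdot,x)$ has finite image, which gives 2. For 3, note that $[\fb,\fb]\subset\fu_B$ and $\dim\fb=n+N$.
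\end{proof}

Let $\fu_B^{(2)}\subset\fu_B$ be the sum of the non-simple root spaces. We call $B$ {\it $x$-generic} if $x$ vanishes on $\fu_B^{(2)}$ and on no simple root space of $B$. Neither notion depends on the choice of a maximal torus in $B$.

\begin{lem}\label{lem:generic}
Let $x\in\g^*$ and $B\in\BB(x)$. Any two $x$-generic Borel subgroups are conjugate under $G_x(k)\cap B$.
\end{lem}
\begin{proof}
Let $B'$ be $x$-generic and take a maximal torus $T\subset B\cap B'$. No simple root of $B'$ is a root of $B$, so $B'$ is opposite to $B$. Any other $x$-generic Borel subgroup $B''$ is also opposite to $B$, so $B''=bB'b^{-1}$ with $b\in B$. The forms $x$ and $b^{-1}x$ agree on $\fb$. On $\fu_{B'}$ each of them is supported exactly on the simple root spaces. Hence $b^{-1}x=tx$ for some $t\in T(k)$. Then $bt$ fixes $x$ and carries $B'$ to $B''$.
\end{proof}

\subsection{}
The next proof uses the analogue for $x$ of the Peterson variety.

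\begin{prop}\label{prop:inborel}
If $x$ is smoothly regular and $G_x(k)$ is commutative, then $G_x(k)\subset B$ for every $B\in\BB(x)$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of Borel subgroups $B'$ with $x(\fu_{B'}^{(2)})=0$. It contains $\BB(x)$. It is the zero locus of a section of a vector bundle of rank $N-|\Delta|$ on the flag variety, so all its irreducible components have dimension at least $|\Delta|$. For $J\subset\Delta$ let $\mathcal P_J$ consist of those $B'\in\mathcal P$ for which $x$ is non-zero exactly on the simple root spaces indexed by $J$. We claim that $\dim\mathcal P_J\leq|J|$.

Let $B'\in\mathcal P_J$, let $Q\supset B'$ be the parabolic subgroup of type $J$, and put $M=Q/U_Q$. Then $x$ vanishes on $\fu_Q$ and induces $x_M\in\fm^*$. The inverse image $B_1\subset Q$ of a member of $\BB(x_M)$ belongs to $\BB(x)$. So only finitely many $Q$ occur, by Lemma \ref{lem:regular}. By the same lemma $\fb_1/\fu_Q$ is maximal isotropic in $\fm$. Hence the radical of $\omega_{x_M}$ has dimension $2\dim(\fb_1/\fu_Q)-\dim\fm=n$, and $\dim M_{x_M}\leq n$.

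The members of $\mathcal P_J$ contained in $Q$ correspond to the $x_M$-generic Borel subgroups of $M$. By Lemma \ref{lem:generic} they form one $M_{x_M}$-orbit. The center of $M$ has dimension $n-|J|$ and acts trivially on this orbit. The claim follows.

Therefore the set $\mathcal P_\Delta$ of $x$-generic Borel subgroups is dense in $\mathcal P$. Take $B'\in\mathcal P_\Delta$, $B\in\BB(x)$ and $g\in G_x(k)$. By Lemma \ref{lem:generic} there is $b\in G_x(k)\cap B$ such that $b^{-1}g$ fixes the point $B'$. The commutative group $G_x(k)$ is transitive on $\mathcal P_\Delta$, so $b^{-1}g$ fixes $\mathcal P_\Delta$ pointwise. By density it fixes the point $B$. Hence $g\in B$.
\end{proof}

\subsection{}
We now pass from $k$ to its infinitesimal thickenings.

\begin{prop}\label{prop:smooth}
Let $x$ be smoothly regular, and suppose that $G_x(k)\subset B$ for some $B\in\BB(x)$. Let $R$ be an Artinian local ring with residue field $k$, and let $x'\in\mathbf g^*(R)$ lift $x$. Then $\mathbf G_{x'}$ is smooth and commutative over $R$. In particular $G_x(k)$ is commutative.
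\end{prop}
\begin{proof}
Let $\mathbf I\to\mathbf g^*$ be the universal centralizer, and let $\mathbf I_{\mathbf Y}$ be its pullback to $\mathbf Y$, with points $(g,B',z)$. Let $\mathbf J\subset\mathbf I_{\mathbf Y}$ be the closed subscheme where $g\in B'$. Put $y=(B,x)$.

The map $g\mapsto gz-z$ is a morphism of smooth $\mathbf Y$-schemes from the universal Borel subgroup to the vector bundle $\fb'^{\perp}$, and $\mathbf J$ is the inverse image of the zero section. On the fiber over $y$, its differential at a point of $G_x$ has kernel of dimension $\dim(\fb\cap\g_x)\leq n$. Since $\dim\fb-\dim\fb^\perp=n$, this differential is surjective. So $\mathbf J\to\mathbf Y$ is smooth along the fiber over $y$.

The fibers of $\mathbf J$ and $\mathbf I_{\mathbf Y}$ over $y$ coincide, because $G_x$ is reduced and $G_x(k)\subset B$. By the flatness of $\mathbf J$ and Nakayama's lemma, the ideal of $\mathbf J$ in $\mathbf I_{\mathbf Y}$ vanishes near this fiber. Hence $\mathbf I_{\mathbf Y}\to\mathbf Y$ is smooth along it. The morphism $\mathbf Y\to\mathbf g^*$ is quasi-finite at $y$ by Lemma \ref{lem:regular}, and both schemes are regular of the same dimension. So it is flat at $y$. By descent, the whole fiber of $\mathbf I$ over $x$ lies in the open subscheme $\mathbf I^{\rm sm}$ where $\mathbf I\to\mathbf g^*$ is smooth. Thus $\mathbf G_{x'}$ is a base change of $\mathbf I^{\rm sm}$.

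The scheme $\mathbf I^{\rm sm}\times_{\mathbf g^*}\mathbf I^{\rm sm}$ is smooth over the integral scheme $\mathbf g^*$, so it is reduced and its generic fiber is dense. The generic point of $\mathbf g^*$ is a regular semisimple element in characteristic $0$, whose centralizer is a torus. Hence the commutator morphism from this scheme to $\mathbf G$ is trivial.
\end{proof}

A reductive $O$-group scheme splits over the maximal unramified extension $O^{\rm ur}$, and smoothness and commutativity descend. Taking $R=O^{\rm ur}/\varpi^rO^{\rm ur}$ gives the condition (R). Taking $R=k[\epsilon]$ gives the statement used in subsection \ref{ss:schur}.

\subsection{}\label{ss:T}
Fix opposite Borel subgroups $B^\pm=TU^\pm$ and Chevalley root vectors $E_\alpha$, with $H_\alpha=[E_\alpha,E_{-\alpha}]$. Let $\g=\bigoplus_i\g_i$ be the grading by height. We regard elements of $\ft^*=\Lambda\otimes k$ as forms on $\g$ vanishing on all root spaces. Let $f\in\g^*$ take the value $1$ on $E_\alpha$ for $\alpha\in\Delta$ and vanish on $\g_i$ for $i\neq1$.

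\begin{lem}\label{lem:f}
Assume {\rm (T)}. If $i\geq1$ and $0\neq X\in\g_i$, then $f([X,Y])\neq0$ for some $Y\in\g_{1-i}$.
\end{lem}
\begin{proof}
For $i=1$ the assertion is that the simple roots are linearly independent in $\Lambda\otimes k$. This holds because $\Lambda/\Z\Phi$ has no $p$-torsion. For $i\geq2$ it depends only on the structure constants, and we may take $\Phi$ irreducible.

Let $p$ be good. The simply connected Chevalley algebra has an invariant form $\kappa$ with $\kappa(E_\alpha,E_{-\alpha})$ equal to $1$ for long $\alpha$, and to the ratio of the squared root lengths for short $\alpha$. These numbers are non-zero in $k$, so $\kappa$ pairs $\g_i$ perfectly with $\g_{-i}$. Put $e=\sum_{\alpha\in\Delta}\kappa(E_\alpha,E_{-\alpha})^{-1}E_{-\alpha}$. Then $f([X,Y])=\kappa(X,[Y,e])$. Springer proved that, for good $p$, the map $\mathrm{ad}\,e:\g_j\to\g_{j-1}$ is surjective for all $j\leq-1$ (\cite[2.2 and 2.6]{Sp}, see also \cite[3.1]{Ri}). This gives the assertion.

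The remaining cases are $B_m$ with $p=2$ and $G_2$ with $p=3$. If $\gamma,\delta$ are positive roots and $\gamma-\delta\in\Delta$, then $f([E_\gamma,E_{-\delta}])=\pm(c+1)$, where $c$ is the largest integer such that $\delta+c\gamma$ is a root.

In type $B_m$ the positive roots fall into the chains
$$
 \eps_a-\eps_{a+1},\ \dots,\ \eps_a-\eps_m,\ \eps_a,\ \eps_a+\eps_m,\ \dots,\ \eps_a+\eps_{a+1}
 \qquad(1\leq a\leq m),
$$
each with heights $1,2,3,\dots$. Among the roots occurring in $X$, let $\gamma$ be the one with the least $a$, and let $\delta$ be its predecessor in its chain. Then $\gamma+\delta$ is not a root. For $\gamma'$ in a later chain, $\gamma'-\delta$ is not a positive root. So $Y=E_{-\delta}$ works.

In type $G_2$, with simple roots $a$ (short) and $b$, there is one root $\gamma$ of each height $2,3,4,5$. Taking $\delta=b,\ a+b,\ 2a+b,\ 3a+b$ gives the values $\pm1,\pm2,\pm1,\pm1$, which are non-zero modulo $3$.
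\end{proof}

We prove the first half of Theorem \ref{th:torsion}. Let $x=s+f$ with $s\in\ft^*$. Then $B^-\in\BB(x)$, we have $s(B^-,x)=s$, and $B^+$ is $x$-generic. If $X\in\fu_{B^+}$ has lowest component $X_i\neq0$, then $x([X,Y])=f([X_i,Y])$ for $Y\in\g_{1-i}$. By the lemma, the isotropic subspace $\fu_{B^+}$ meets $\g_x$ trivially. So $\omega_x$ has rank at least $2N$, and $x$ is smoothly regular. By Lemma \ref{lem:regular}, every regular element is conjugate to such an $x$.

Let $1\neq u\in U^+(k)$, written as a product of root elements with coordinates $c_\gamma$. Let $i$ be the least height of a root with $c_\gamma\neq0$, and put $X=\sum_{\mathrm{ht}\,\gamma=i}c_\gamma E_\gamma$. For $Y\in\g_{1-i}$ we have $\Ad(u)Y\equiv Y+[X,Y]$ modulo $\bigoplus_{j\geq2}\g_j$. By the lemma, $u$ does not fix $x$.

Now let $g\in G_x(k)$. By Lemma \ref{lem:generic} we can write $g=b\cdot tu$ with $b\in G_x(k)\cap B^-$, $t\in T(k)$ and $u\in U^+(k)$. Since $tu$ fixes $x$ on the simple root spaces, $t$ is central. Then $u$ fixes $x$, so $u=1$. Thus $G_x(k)\subset B^-$, and $G_x(k)$ is commutative by Proposition \ref{prop:smooth}.

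\subsection{}\label{ss:notT}
We prove the second half of Theorem \ref{th:torsion}. Suppose that (T) fails. Let $\Phi_3$ be the union of the components which exclude $p$, and put $\Phi'=\Phi\setminus\Phi_3$. Let $D$ be the group of elements killed by $p$ in $(\Lambda\cap\mathbb Q\Phi')/\Z\Phi'$. It embeds in the product, over the components of $\Phi'$, of the weight lattices modulo the root lattices. Let $\Phi_1$ be the union of the components to which $D$ projects non-trivially, and put $\Phi_2=\Phi'\setminus\Phi_1$.

Then $\Lambda/\Z\Phi_2$ has no $p$-torsion. So the Levi subgroup $L\supset T$ with root system $\Phi_2$ satisfies (T), and in particular $\Phi_2\neq\Phi$.

\begin{lem}
There is an element $w\neq1$ of the Weyl group of $\Phi_1\cup\Phi_3$ such that no coroot of $\Phi_1\cup\Phi_3$ vanishes identically modulo $p$ on
$$
 \Lambda_0=\{\lambda\in\Lambda\mid(w-1)\lambda\in p\Lambda,\ \langle\lambda,\alpha^\vee\rangle=0\text{ for all }\alpha\in\Phi_2\}.
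$$
\end{lem}
\begin{proof}
We define $w$ on each component $\Psi$ of $\Phi_1\cup\Phi_3$, and check the roots $\gamma\in\Psi$.

1) Let $\Psi\subset\Phi_3$. Put $\Psi_0=\Psi$, with three exceptions. For $p=2$ take $\Psi_0=D_{m-1}$ in $D_m$ with $m$ odd, and $\Psi_0=D_4$ in $E_6$. For $p=3$ take $\Psi_0=E_6$ in $E_7$. No root of $\Psi$ is orthogonal to $\Psi_0$.

The Weyl group of $\Psi_0$ contains an element $w$ of order $p$ without non-zero fixed vectors in $\mathbb Q\Psi_0$. For $p=2$ take $-1$. For odd $p$ take a Coxeter element of the subsystem $2A_2\subset F_4$, $3A_2\subset E_6$, $4A_2\subset E_8$ or $2A_4\subset E_8$. The operator $p(1-w)^{-1}$ on $\mathbb Q\Psi_0$ is an integral polynomial in $w$. Hence $p(1-w)^{-1}\Z\Psi_0\subset\Lambda_0$.

Suppose that $\gamma^\vee$ vanishes modulo $p$ on this lattice. Then the orthogonal projection of $\gamma^\vee$ to $\mathbb Q\Psi_0^\vee$ equals $(1-w^{-1})\mu$ for a non-zero coweight $\mu$ of $\Psi_0$. Giving long coroots the squared length $2$, we obtain
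$$
 2\geq4\sin^2(\pi/p)\,|\mu|^2 .
$$
The least values of $|\mu|^2$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$\Psi_0$&$C_m\,(m\geq3)$&$D_m\,(m\geq4)$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$\min|\mu|^2$&$\min(1,m/4)$&$1$&$2/3$&$1$&$4/3$&$3/2$&$2$
\end{tabular}
\end{center}
For $p=2,3,5$ the factor $4\sin^2(\pi/p)$ is $4$, $3$, $1.38\ldots$ respectively. So the inequality fails in every case which occurs.

2) Let $\Psi\subset\Phi_1$. Then $\Psi$ has type $A_{pc-1}$, or $p=2$ and $\Psi$ has type $B_m$. In type $A$, index the standard weights as $\eps_{a,j}$ with $1\leq a\leq c$ and $0\leq j<p$; their sum is zero. Put
$$
 w\eps_{a,j}=\eps_{a,\,j+1\bmod p},\qquad
 \mu_\Psi=\sum_a\eps_{a,0},\qquad\lambda_\Psi=\sum_{a,j}j\,\eps_{a,j}.
$$
In type $B$ put $w=-1$ and $\mu_\Psi=\lambda_\Psi=\frac12(\eps_1+\dots+\eps_m)$. In both types $\mu_\Psi$ generates the subgroup of order $p$ of the weight lattice modulo $\Z\Psi$, and
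$$
 \lambda_\Psi\equiv\tfrac{p(p-1)}2\,\mu_\Psi\pmod{\Z\Psi},\qquad
 (w-1)\lambda_\Psi\equiv p\mu_\Psi\pmod{p\Z\Psi}.
$$
Each element of $D$ is represented by some $\sum_\Psi t_\Psi\mu_\Psi\in\Lambda$ with $t_\Psi\in\Z$. By these congruences $\lambda=\sum_\Psi t_\Psi\lambda_\Psi$ lies in $\Lambda_0$. For a given $\Psi$ we can choose the element of $D$ so that $p\nmid t_\Psi$. Then $\langle\lambda,\gamma^\vee\rangle$ is prime to $p$ for $\gamma=\eps_{a,j}-\eps_{a,j'}$ and for the short roots of type $B$.

For $\gamma=\eps_{a,j}-\eps_{a',j'}$ with $a\neq a'$, use instead $\sum_i(\eps_{a,i}-\eps_{a',i})$ if $p$ is odd, and $\eps_{a,0}-\eps_{a,1}$ if $p=2$. For $\gamma=\pm\eps_i\pm\eps_j$ in type $B$, use $\eps_i$. These elements lie in $\Lambda_0$ and pair with $\gamma^\vee$ to an integer prime to $p$.
\end{proof}

Since $k$ is infinite, the span of the image of $\Lambda_0$ in $\ft^*$ contains an element $s$ with $s(H_\gamma)\neq0$ for all $\gamma\notin\Phi_2$. It is fixed by $w$, and $s(H_\gamma)=0$ for $\gamma\in\Phi_2$. Let $f_2$ be the form $f$ for $L$, extended by zero on the other root spaces, and put $x=s+f_2$.

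With respect to $\omega_x$, the space $\g$ is the orthogonal sum of $\mathrm{Lie}(L)$ and the non-degenerate planes $kE_\gamma+kE_{-\gamma}$ with $\gamma\notin\Phi_2$. On $\mathrm{Lie}(L)$ we have $\omega_x=\omega_{f_2}$, whose radical has dimension $n$ by subsection \ref{ss:T}. So $x$ is smoothly regular.

The group $G_x(k)$ contains the torus generated by the coroots of $\Phi_1\cup\Phi_3$. It also contains a representative of $w$ chosen in the subgroup generated by the root subgroups of $\Phi_1\cup\Phi_3$. Since $w$ acts non-trivially on this torus, $G_x(k)$ is not commutative. Theorem \ref{th:torsion} is proved.

\section{Examples}\label{sec:ex}

\subsection{}
The groups $GL_m$, $PGL_m$, $SO_{2m+1}$, $GSp_4$ and the unramified unitary groups satisfy (T) for every $p$. A semisimple group of type $G_2$ satisfies it for $p\geq3$, one of type $F_4$, $E_6$ or $E_7$ for $p\geq5$, and one of type $E_8$ for $p\geq7$. In all these cases Theorem \ref{th:main} describes all regular representations for every $r\geq2$.

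For instance, let $G$ be the unitary group of a unimodular Hermitian lattice over the integer ring $O_E$ of the unramified quadratic extension of $F$, with adjoint involution $*$. The trace form identifies $\g^*$ with $\g$. The element $\bb$ is regular when its minimal and characteristic polynomials agree. The parameters are then the characters of
$$
 G_\beta(O_r)=\bigl\{u\in(O_E/\varpi^rO_E)[\beta]\bigm|uu^*=1\bigr\}
$$
which agree with $\psi_\beta$ on $G_\beta(O_r)\cap K_l$. For odd $p$ this case is treated in \cite{KOS}; here $p=2$ is included.

\subsection{}
Assume (T), and let $\Omega$ be the $G(\F)$-orbit of a regular $\bb\in\g^*(\F)$. Each $G(O_{l'})$-orbit in $\g^*(O_{l'})$ above $\Omega$ has $|\Omega|q^{2N(l'-1)}$ elements, so there are $q^{n(l'-1)}$ such orbits. Theorem \ref{th:main} gives

\begin{prop}
For $r\geq2$, the group $G(O_r)$ has exactly $|G_\bb(\F)|\,q^{n(r-2)}$ irreducible representations attached to orbits above $\Omega$. Each has degree $|\Omega|\,q^{N(r-2)}$. These numbers depend on $G$ and $O$ only through $G\otimes\F$.
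\end{prop}

This extends the formulas of \cite{KOS,She} to all reductive groups satisfying (T).

\subsection{}
Let $p=2$ and $q\geq4$, and let $G$ be $SL_2$ or the split group of type $G_2$. Then $-1$ belongs to the Weyl group and acts trivially on $\ft^*$. There is $s\in\ft^*(\F)$ with $s(H_\alpha)\neq0$ for all roots $\alpha$. It is smoothly regular, and $G_s(\F)$ contains $T(\F)$ together with an element inverting it. So Theorem \ref{th:converse} applies to every lift of $s$.

The bijection itself can fail, not only the degree formula. Take $G=SL_2$, $O=\F[[\varpi]]$, $\beta=s$ and $r=2$. Then $G_s(\F)$ is dihedral of order $2(q-1)$, and $G(O_2,\beta)=G_s(\F)\ltimes K_1$. Hence $\Irr(G(O_2)\mid\psi_\beta)$ has $(q+2)/2\geq3$ members, while $\Theta_\beta$ has only two.

\end{document}
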